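\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}

\newcommand{\uu}{\mathcal U}
\newcommand{\cy}{/\!\!/}

\title{\bf A short proof that every shadow has many unknot diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Medina, Ram\'{\i}rez-Alfons\'{\i}n and Salazar proved that crossing exchanges turn any knot diagram with $n$ crossings into at least $2^{\sqrt[3]{n}}$ different diagrams of the unknot. We give a short proof of their theorem. It examines a shortest loop of the diagram and uses one move, which slides the loop across a disk that it bounds. With an additional averaging argument, the same move gives the bound $2^{\sqrt n-1/4}$.
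\end{abstract}

\section{Introduction}\label{sec:intro}

Knots are tame and diagrams are regular. For undefined terms, see~\cite{adams}.

\subsection{The main result}

Every knot diagram can be made into a diagram of the unknot by exchanging some of its crossings. Medina, Ram\'{\i}rez-Alfons\'{\i}n and Salazar showed that the number of ways to do this is always superpolynomial. The purpose of this note is to give a simpler proof of their result.

\begin{theorem}[\cite{mrs}]\label{thm:diagram}
Among the $2^n$ diagrams that arise from an $n$-crossing knot diagram by crossing exchanges, at least $2^{\sqrt[3]{n}}$ represent the unknot.
\end{theorem}

The statement depends only on the underlying curve. A \emph{shadow} is a closed curve whose only multiple points are finitely many transversal double points, its \emph{vertices}. A \emph{diagram} of a shadow $S$ prescribes an overpass at each vertex, and two diagrams are distinct if they disagree at some vertex. As in~\cite{mrs}, we write $\uu(S)$ for the set of diagrams of $S$ that represent the unknot.

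\begin{theorem}[Restatement of Theorem~\ref{thm:diagram}]\label{thm:main}
If a shadow $S$ has $n$ vertices, then $|\uu(S)|\ge 2^{\sqrt[3]{n}}$.
\end{theorem}

\subsection{Outline of the proof and structure of this note}

A loop of $S$ bounds a disk, and the rest of the curve passes through this disk in strands that we call chords. Picture the disk as horizontal. If some chords lie wholly above it and the others wholly below it, then the loop can be shrunk without changing the knot.

We apply this to a shortest loop. If it has at most $2n^{2/3}$ edges, we delete it and use induction. Otherwise it has many chords, and since all loops are long, about $\sqrt[3]{n}$ consecutive chords lie on a strand that does not cross itself. Each of these can be put above or below the disk, independently of the others.

Section~\ref{sec:related} discusses earlier work. The complete proof occupies Sections~\ref{sec:basic}--\ref{sec:proof}. Section~\ref{sec:sqrt}, on which that proof does not depend, improves the bound to $2^{\sqrt n-1/4}$. Section~\ref{sec:remarks} closes with a question.

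\section{Related work}\label{sec:related}

Travel once along a shadow, starting at any point that is not a vertex, and make the first visit to each vertex an overpass. The result is a \emph{descending} diagram. It is classical that \emph{every descending diagram represents the unknot}~\cite[Section~3.1]{adams}, and this is the only result on unknotting that we quote. Descending diagrams alone give a linear lower bound on $|\uu(S)|$; see Ducharme and Peters~\cite{dp}. Hanaki~\cite{hanaki} studied the related problem of how many prescriptions are needed to force the unknot.

The only earlier proof of Theorem~\ref{thm:main} that we know is the original one~\cite{mrs}. It decomposes the shadow into cycles by deleting loops. When there are few cycles, it finds two with many common vertices, and passes to a minimal subshadow in which both are loops. It then shows that two loops with $m$ common vertices yield $2^{m/2}$ unknot diagrams. This step rests on two results about digons between closed curves, and has separate proofs for odd and even $m$.

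We keep the idea of deleting a loop: Corollary~\ref{cor:count}(a) below is Proposition~7 of~\cite{mrs}, and the $2^{m/2}$ bound is the model for part~(b). Here both parts follow at once from one lemma. The move in that lemma is a standard kind of isotopy. It extends the collapse of an overstrand used in~\cite{mrs}, one of Kauffman's macro moves, and similar extensions of the Reidemeister moves appear in~\cite{pz}. The simplification has two sources. Counting the ways to place the chords replaces the analysis of digons and the parity cases. Choosing a shortest loop replaces the cycle decompositions and the minimal subshadow.

\section{Basic facts on loops}\label{sec:basic}

We draw shadows on the sphere $\mathbb R^2\cup\{\infty\}$. The knot type of a diagram does not depend on which point off the curve is taken as $\infty$. A shadow $S$ with $n\ge1$ vertices is cut by them into $2n$ \emph{edges}.

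A \emph{strand} is the part of the curve traced over a closed arc of the parameter circle. It is \emph{simple} if it visits no point twice. A \emph{loop} is a strand that starts and ends at the same vertex, its \emph{root}, and has no other repeated point. Its \emph{length} is its number of edges, which is also its number of vertices. Every non-simple strand contains a loop, namely a minimal non-simple substrand. In particular, every shadow with a vertex has a loop.

Let $C$ be a loop of length $\ell$, and let $W$ be the complementary strand. Deleting $C$ and rounding the corner at the root turns $W$ into a shadow $S\cy C$. Its vertices are the $n-\ell$ vertices of $S$ that are not on $C$.

The two ends of $C$ belong to different passes through the root, so they are consecutive around it. Hence the two ends of $W$ lie on the same side of $C$. Let $\Delta$ be the closed disk bounded by $C$ on the \emph{other} side, and take $\infty$ outside $\Delta$. The strand $W$ starts and ends outside $\Delta$, and crosses $C$ at $\ell-1$ vertices. It therefore passes through $\Delta$ in $(\ell-1)/2$ strands, the \emph{chords} of $C$. Chords may cross themselves and each other. We order them along $W$. The \emph{span} of a block of consecutive chords is the part of $W$ from the beginning of the first to the end of the last.

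\section{Obtaining unknot diagrams using chords}\label{sec:chords}

Let $D'$ be a diagram of $S\cy C$. A set $X$ of chords of $C$ is \emph{admissible} in $D'$ if, wherever a chord in $X$ crosses a chord not in $X$, the chord in $X$ is the overpass.

\begin{lemma}\label{lem:disk}
Let $X$ be admissible in $D'$. Extend $D'$ to a diagram $D$ of $S$ as follows: the chords in $X$ pass over $C$ at both ends, the other chords pass under $C$ at both ends, and the root gets either prescription. Then $D$ and $D'$ represent the same knot.
\end{lemma}

\begin{proof}
Cut off the corner of $\Delta$ at the root with a short arc $\rho$ that misses all the chords (Figure~\ref{fig:disk}). This leaves a disk $\Delta_0$, bounded by $\rho$ and a strand $C_0$ of $C$.

To obtain a knot with diagram $D$, it suffices to choose a continuous height function along the curve so that each overpass is higher than its underpass. We can choose it to be zero along $C_0$, positive along the chords in $X$, and negative along the other chords. Indeed, these strands occupy disjoint arcs of the parameter circle, and the signs conflict with no prescription: inside $\Delta$ because $X$ is admissible, and on $C_0$ by the definition of $D$.

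This knot meets the horizontal disk $\Delta_0\times\{0\}$ exactly in $C_0\times\{0\}$. So we may slide $C_0$ across the disk onto $\rho$. The new diagram is $D'$ with a small curl at the root, which a Reidemeister move of Type~I removes.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[line width=1pt,scale=1.1,
  over/.style={preaction={draw,white,line width=5pt}}]
\begin{scope}
  \begin{scope}
    \clip (-2,0.45) rectangle (2,3);
    \fill[black!10] (0,0) .. controls (4,3.2) and (-4,3.2) .. (0,0);
  \end{scope}
  \draw (-1.9,2.0) -- (1.9,1.1);
  \draw[over] (0,0) .. controls (4,3.2) and (-4,3.2) .. (0,0);
  \draw (-0.75,-0.6) -- (0,0) -- (0.75,-0.6);
  \draw[over,line width=2pt] (-1.9,1.1) -- (1.9,2.0);
  \draw[dashed] (-0.507,0.45) -- (0.507,0.45);
  \fill (0,0) circle (2pt);
  \node at (0,0.68) {$\rho$};
  \node at (0,2.02) {$\Delta_0$};
  \node at (1,2.5) {$C_0$};
\end{scope}
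\draw[->] (2.6,1) -- (3.6,1);
\begin{scope}[shift={(6.2,0)}]
  \draw (-1.9,2.0) -- (1.9,1.1);
  \draw[over,line width=2pt] (-1.9,1.1) -- (1.9,2.0);
  \draw (-0.75,-0.6) -- (0,0) -- (0.507,0.45) -- (-0.507,0.45)
        -- (0,0) -- (0.75,-0.6);
  \fill (0,0) circle (2pt);
\end{scope}
\end{tikzpicture}
\caption{The move in Lemma~\ref{lem:disk}. The thick chord is in $X$ and lies above the shaded disk. The thin chord lies below it. The dot marks the root.}
\label{fig:disk}
\end{figure}

Thus an unknot diagram of $S\cy C$ with $N$ admissible sets extends to at least $2N$ distinct unknot diagrams of $S$.

\begin{corollary}\label{cor:count}
Let $C$ be a loop of $S$ of length $\ell$.
\begin{enumerate}
\item[(a)] $|\uu(S)|\ge 2^{\min(\ell,2)}\,|\uu(S\cy C)|$.
\item[(b)] If some block of $k$ consecutive chords of $C$ has a simple span, then $|\uu(S)|\ge 2^{k+1}$.
\end{enumerate}
\end{corollary}

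\begin{proof}
(a) The empty set and the set of all chords are admissible in every diagram, and they are different if $\ell>1$.

(b) Take the descending diagram of $S\cy C$ that starts by traversing the span. Being simple, the span is the overpass at each of its vertices. So all $2^k$ subsets of the block are admissible in this unknot diagram.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We use induction on $n$. For $n=0$ the only diagram is an unknot diagram. Let $n\ge1$, put $x=\sqrt[3]{n}$, and let $C$ be a shortest loop of $S$, of length $\ell$.

\medskip
\noindent\emph{Case 1: $\ell\le 2x^2$.}
Put $j=\min(\ell,2)$. Since $x\ge1$, we have $\ell\le jx^2$, and so $n-\ell\ge x^2(x-j)$. Hence $\sqrt[3]{n-\ell}\ge x-j$: this is trivial if $x\le j$, and otherwise $x^2\ge(x-j)^2$. Corollary~\ref{cor:count}(a) and the induction hypothesis give $|\uu(S)|\ge 2^j\cdot2^{x-j}=2^x$.

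\medskip
\noindent\emph{Case 2: $\ell>2x^2$.}
As $\ell\le x^3$, we have $x>2$. Let $k$ be the positive integer with $k<x\le k+1$. Divide the $(\ell-1)/2$ chords into $g$ blocks of $k$ consecutive chords, with fewer than $k$ left over. Then $(g+1)k\ge(\ell+1)/2>x^2$, so $g+1>x$.

The $g$ spans and $C$ are pairwise edge-disjoint. If no span were simple, each would contain a loop, and so would have at least $\ell$ edges. Then $S$ would have at least $(g+1)\ell>2x^3=2n$ edges, which is impossible. So some span is simple, and Corollary~\ref{cor:count}(b) gives $|\uu(S)|\ge2^{k+1}\ge2^x$. \qed

\section{A square-root bound}\label{sec:sqrt}

A bound of $2^{\sqrt n}$ is mentioned in~\cite{mrs} as a possible improvement. Lemma~\ref{lem:disk} gives it up to a constant factor, when combined with the cycle decompositions of that paper.

\begin{theorem}\label{thm:sqrt}
If a shadow $S$ has $n$ vertices, then $|\uu(S)|\ge 2^{\sqrt n-1/4}$.
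\end{theorem}

We first sharpen the two-loop bound of~\cite{mrs} so that it can be iterated.

\begin{proposition}\label{pro:two}
Let $B$ and $R$ be edge-disjoint loops of $S$ with different roots and $m$ common vertices. Then $|\uu(S)|\ge 2^{2+m/2}\,|\uu(S'')|$, where $S''=(S\cy B)\cy R$.
\end{proposition}

\begin{proof}
Neither loop passes through the root of the other, since it would have to turn there. So the common vertices are crossings of $B$ with $R$, and $R$ is a loop of $S\cy B$. If $m=0$, apply Corollary~\ref{cor:count}(a) twice. Otherwise $R$ meets the disk $\Delta$ of $B$ in $m/2$ disjoint arcs.

By Lemma~\ref{lem:disk}, there are at least $2|\uu(S'')|$ unknot diagrams of $S\cy B$ in which $R$ is the overpass at all its non-root vertices. The arcs of $R\cap\Delta$ that avoid the root of $R$ are chords of $B$, and every set of them is admissible in each of these diagrams. If the root of $R$ is outside $\Delta$, Lemma~\ref{lem:disk} now gives the bound. If it is inside, we lose one arc and get half the required number of diagrams. In all of them $B$ passes over the chords through the root of $R$, so their mirror images supply the other half.
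\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sqrt}]
Assume $n\ge1$. Delete loops one at a time until no vertex remains, and let $q\ge1$ be the number of deletions. The deleted loops and the final curve split $S$ into $q+1$ simple closed curves, which we call \emph{cycles}. Two cycles touch at each of the $q$ roots, and two cycles cross at each of the other $n-q$ vertices.

Each deleted loop touches exactly one later cycle at its own root. So the roots are the edges of a tree $T$ whose nodes are the cycles. A leaf of $T$ turns at only one vertex, and hence is a loop of $S$. Deleting leaves repeatedly, we see that the cycles of any subtree with an edge form a shadow in which the leaves of that subtree are loops.

Let $(v_i)_{i\in\mathbb Z}$ be a walk of period $2q$ around $T$ that visits every node. For an integer $c$, consider the subtrees on $\{v_s,\dots,v_t\}$, where $s\le t$ and $s+t=c$, in order of increasing $t-s$. The first is a node or an edge, each step attaches at most two leaves, and eventually we reach $T$. Call two cycles \emph{$c$-partners} if they first appear in the same subtree, and let $w_c$ be the total number of crossings between $c$-partners.

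We follow the number of unknot diagrams along this sequence. An initial node has one. An initial edge whose cycles cross $m$ times has at least $2^{1+m/2}$ by Lemma~\ref{lem:disk}, because the chords of either cycle are pairwise disjoint. Attaching one leaf multiplies the number by at least $2$. Attaching two leaves that cross $m$ times multiplies it by at least $2^{2+m/2}$, by Proposition~\ref{pro:two}. Therefore
\[
|\uu(S)|\ge 2^{\,q+w_c/2}\qquad\text{for every }c.
\]

Given distinct cycles $B$ and $R$, choose $s<t$ with $v_s=B$, $v_t=R$, and neither cycle occurring in between. After shifting by a multiple of the period, $c=s+t$ lies in $\{1,\dots,4q\}$. Then $B$ and $R$ are $c$-partners, and $B$ first appears at the left end of the interval. Exchanging their roles gives a second, different value of $c$. Hence $w_1+\dots+w_{4q}\ge2(n-q)$, and for some $c$,
\[
q+\frac{w_c}{2}\ \ge\ q+\frac{n-q}{4q}\ \ge\ \sqrt n-\frac14.\qedhere
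\]
\end{proof}

\section{Concluding remarks and an open question}\label{sec:remarks}

It is asked in~\cite{mrs} whether the minimum of $|\uu(S)|$ over shadows with $n$ vertices grows exponentially. Our arguments do not decide this.

For links, the corresponding count can be subexponential. Take $k$ great circles in general position, so that $n=k(k-1)$. In a diagram of the unlink, any two circles have the same one on top at both of their crossings, since otherwise they form a Hopf link. This relation has no cyclic triple, since such a triple forms the Borromean rings. So the circles are stacked in a linear order, and there are exactly $k!=2^{O(\sqrt n\log n)}$ unlink diagrams. We do not know whether one closed curve can behave in the same way.

\begin{question}
Are there arbitrarily large knot shadows $S$ with $|\uu(S)|\le2^{O(\sqrt n\log n)}$, where $n$ is the number of vertices of $S$?
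\end{question}

\end{document}
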